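\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\begin{document}
\title{Planar polygon spaces without Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farber and Sch\"utz describing the
integral homology of the space $M_\ell$ of planar polygons with side lengths
$\ell=(l_1,\dots,l_n)$. The length vector is arbitrary, so $M_\ell$ may be
singular. An explicit deformation retraction shows that the complement of
$M_\ell$ in the ambient torus is homotopy equivalent to a union of coordinate
tori. The theorem then follows from duality and one identity in an exterior
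algebra. We also give a brief derivation of the sharp bounds for the total
Betti number.
\end{abstract}

\maketitle

\section{Introduction and the main theorem}

Let $\ell=(l_1,\dots,l_n)$ be a vector of positive real numbers. A closed planar
polygon with these side lengths is determined, up to translation, by the
directions $u_j\in S^1\subset\C$ of its sides. The shapes of such polygons
therefore form the space
$$
M_\ell=\Big\{(u_1,\dots,u_n)\in (S^1)^n;\ \sum_{j=1}^n l_ju_j=0\Big\}\Big/\,{\rm SO}(2),
$$
where a rotation acts on all the $u_j$ at once. In robotics $M_\ell$ appears as
the configuration space of a closed chain of $n$ hinged bars. If no signed sum
$\pm l_1\pm\dots\pm l_n$ vanishes, $\ell$ is said to be {\it generic}, and
$M_\ell$ is a closed manifold of dimension $n-3$. In general it has
singularities.

The homology of $M_\ell$ was found for generic $\ell$ by K.~Walker \cite{Wa},
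and for all $\ell$ by M.~Farber and D.~Sch\"utz \cite{FS}; see also the book
\cite{Fa}. The proof in \cite{FS} determines the critical points and indices of
the distance function of a robot arm. It then uses two general theorems on Morse
functions invariant under an involution to construct a homology basis, and it
computes intersection numbers of the basis elements. Related spaces are treated
by Morse or Morse--Bott theory in \cite{FHS}, \cite{FF} and \cite{Fr}. In the
last of these papers M.~Franz obtains perfectness from a short argument with
characters. G.~Panina and A.~Zhukova \cite{PZ} construct a perfect discrete
Morse function on $M_\ell$ for generic $\ell$, and remark that an independent
computation of the homology by their method does not seem to be short.

The purpose of this note is to prove the theorem of \cite{FS} with no Morse
theory, smooth or discrete, and no intersection numbers. The first is replaced
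by a deformation retraction given by a formula (Lemma \ref{retract}), and the
second by the one-line identity (\ref{key}). Generic and non-generic vectors are
handled by the same argument.

We keep from \cite{FS} the plan of studying the complement of $M_\ell$ in a
torus and applying duality, as well as the idea of exchanging a side with the
longest one. Our homology classes are also theirs. Unions of products of spheres
were used to describe spaces of closed chains by R.~J.~Milgram and J.~C.~Trinkle
\cite{MT}. In \cite[\S 3]{FHS} a union of coordinate tori is shown, by Morse
theory, to be homology equivalent to a manifold bounded by $M_\ell$. Retractions
onto unions of coordinate subspaces are familiar in toric topology, compare
\cite[\S 4.7]{BP}. What we add is that one such retraction applies directly to
the complement of $M_\ell$, and that in the resulting model the inclusion into
the torus becomes the restriction of a group homomorphism.

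Write $[n]=\{1,\dots,n\}$. A subset $J\subset[n]$ is {\it short}, {\it median}
or {\it long} according as the number
$$\sum_{j\in J}l_j-\sum_{j\notin J}l_j$$
is negative, zero or positive. Subsets of short sets are short, sets containing
long sets are long, and taking complements interchanges short and long sets.
Renumbering the sides does not change $M_\ell$, so we may give any chosen
longest side the number $n$. Homology and cohomology have integer coefficients
throughout.

\begin{theorem}[Farber--Sch\"utz]\label{main}
Suppose that $l_n\geq l_j$ for all $j$. Among the subsets of $[n]$ which contain
$n$ and have $k+1$ elements, let $a_k$ be the number of short ones and $b_k$ the
number of median ones. Then, for every integer $k$,
$$H_k(M_\ell)\cong\Z^{\,a_k+b_k+a_{n-3-k}}.$$
\end{theorem}

The proof occupies \S\S\ref{sretract}--\ref{sproof}. Besides cellular homology,
the exact sequence of a pair and the universal coefficient theorem, it uses
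three textbook facts.
\begin{enumerate}
\item[(A)] The Pontryagin product makes the homology of a torus $G$ the exterior
algebra on $H_1(G)$, and continuous homomorphisms of tori induce ring
homomorphisms \cite[\S 3.C]{Ha}.
\item[(B)] If $K$ is a compact, locally contractible subset of a closed
orientable $d$-manifold $W$, then $H^k(K)\cong H_{d-k}(W,W-K)$ for all $k$
\cite[\S 3.3]{Ha}.
\item[(C)] A compact real algebraic set is homeomorphic to a finite simplicial
complex \cite[Theorem 9.2.1]{BCR}.
\end{enumerate}

\begin{example}
For the rhombus $\ell=(1,1,1,1)$ the only nonzero numbers are $a_0=1$ and
$b_1=3$, so $H_0(M_\ell)\cong\Z$ and $H_1(M_\ell)\cong\Z^4$. Indeed, four unit
vectors with zero sum form two opposite pairs. Each of the three pairings gives
a circle in $M_\ell$, and any two of these circles meet in one point. Thus
$M_\ell$ is a connected graph with three vertices and six edges.
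\end{example}

\section{Upper bounds for the total Betti number}

Let $\beta(\ell)$ be the sum of the Betti numbers of $M_\ell$, and put
$$B_n=2^{n-1}-\binom{n-1}{\lfloor (n-1)/2\rfloor}.$$
The following consequence of Theorem \ref{main} combines Theorems 2 and 3 of
\cite{FS}.

\begin{theorem}[Farber--Sch\"utz]\label{bounds}
{\rm (a)} Every length vector satisfies $\beta(\ell)\leq B_n$, with equality for
$\ell=(1,\dots,1)$.

{\rm (b)} If $n$ is even and $\ell$ is generic, then $\beta(\ell)\leq 2B_{n-1}$,
with equality for $\ell=(\epsilon,1,\dots,1)$, where $0<\epsilon<1$.
\end{theorem}

We derive it in \S\ref{sbounds}. It plays no part in the proof of Theorem
\ref{main}.

\section{A retraction onto a union of tori}\label{sretract}

Let $T=(S^1)^n$, and for $u\in T$ put $s(u)=\sum_j l_ju_j$. A subset
$I\subset[n]$ determines the coordinate torus
$T_I=\{u\in T;\ u_j=1 \text{ for } j\notin I\}$. Define
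$$
U=\{u\in T;\ \re s(u)>0\},\qquad Z=\bigcup_{I\ \text{short}}T_I .
$$
Thus $u\in Z$ if and only if the set $\{j;\ u_j=1\}$ is long. We have
$Z\subset U$, because $\re s(u)\geq\sum_{j\notin I}l_j-\sum_{j\in I}l_j$ on
$T_I$.

\begin{lemma}\label{retract}
$Z$ is a deformation retract of $U$.
\end{lemma}

\begin{proof}
We turn all the $u_j\neq-1$ towards $1$, and stop as soon as those which have
arrived form a long set.

Describe $u_j=e^{i\theta_j}$ by the coordinate
$x_j=\tan(\theta_j/2)\in\R\cup\{\infty\}$. The points $1$ and $-1$ correspond to
$0$ and $\infty$, and $\re u_j$ is a decreasing function of
$|x_j|\in[0,\infty]$. For $t\in[0,\infty)$ let $g_t:T\to T$ act on every
coordinate by
$$
x\mapsto \sign(x)\cdot\max(|x|-t,\,0),\qquad \infty\mapsto\infty .
$$
Then $g_t(u)$ is continuous in $(t,u)$, and $g_0$ is the identity. No $|x_j|$
increases under $g_t$, so $g_t(U)\subset U$.

The point $g_t(u)$ lies in $Z$ if and only if $\{j;\ |x_j|\leq t\}$ is long,
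that is, if and only if $t\geq m(u)$, where
$$
m(u)=\min_{J\ \text{long}}\ \max_{j\in J}\,|x_j| .
$$
The function $m:T\to[0,\infty]$ is continuous and vanishes on $Z$. It is finite
on $U$: if $u\in U$, the set $J=\{j;\ u_j\neq-1\}$ is long, since
$$
0<\re s(u)\leq\sum_{j\in J}l_j-\sum_{j\notin J}l_j .
$$
Hence $u\mapsto g_{r\cdot m(u)}(u)$, $0\leq r\leq1$, is a deformation retraction
of $U$ onto $Z$.
\end{proof}

\section{Open configurations of the robot arm}\label{sarm}

The space $W=T/{\rm SO}(2)$ consists of all shapes of an arm with links
$l_1,\dots,l_n$, and $M_\ell\subset W$ consists of the closed ones. Normalizing
$u_n=1$, we identify $W$ with $(S^1)^{n-1}$. The quotient map then becomes the
homomorphism
$$
p:T\to W,\qquad p(u)=(u_1/u_n,\dots,u_{n-1}/u_n).
$$

\begin{lemma}\label{model}
The map $p$ restricts to a homotopy equivalence $Z\to W-M_\ell$.
\end{lemma}

\begin{proof}
An open arm is determined by its shape and by the direction of its endpoint
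$s(u)\neq0$. More precisely, the map
$$
U\to (W-M_\ell)\times(-\pi/2,\pi/2),\qquad u\mapsto (p(u),\,\arg s(u)),
$$
is a homeomorphism, with inverse
$(p(u),\alpha)\mapsto e^{i\alpha}\,\frac{|s(u)|}{s(u)}\,u$. So
$p:U\to W-M_\ell$ is a homotopy equivalence, and Lemma \ref{retract} completes
the proof.
\end{proof}

Let $\phi_d:H_d(Z)\to H_d(W)$ be the homomorphism induced by $p$.

\begin{lemma}\label{algebra}
If $l_n\geq l_j$ for all $j$, then $\ker\phi_d$ and $\coker\phi_d$ are free
abelian, of ranks $a_{d-1}$ and $a_{n-1-d}+b_{n-1-d}$ respectively.
\end{lemma}

\begin{proof}
By (A), we have $H_*(T)=\Lambda(e_1,\dots,e_n)$ and
$H_*(W)=\Lambda(e_1,\dots,e_{n-1})$, where $e_j$ is the class of the $j$-th
circle. Moreover $p_*$ is the ring homomorphism with
$$
p_*(e_j)=e_j\quad (j<n),\qquad p_*(e_n)=-(e_1+\dots+e_{n-1}).
$$
Let $e_I$ be the product of the $e_j$, $j\in I$, in increasing order; it is the
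class of $T_I$. The standard cell structure of $T$ has one cell for each $I$,
with closure $T_I$, and its boundary operator is zero. Since $Z$ is a
subcomplex, $H_*(Z)$ is the subgroup of $H_*(T)$ with basis
$\{e_I;\ I\text{ short}\}$.

Let $A$ be the span of the $e_I$ with $I$ short and $n\notin I$. It is a
subgroup of both $H_*(Z)$ and $H_*(W)$, and $\phi$ is the identity on it. The
remaining basis elements of $H_*(Z)$ are the $e_I\wedge e_n$ with $n\notin I$
and $I\cup\{n\}$ short. For these,
\begin{equation}\label{key}
\phi(e_I\wedge e_n)=-\sum_{j<n,\ j\notin I}e_I\wedge e_j\ \in A,
\end{equation}
because $l_j\leq l_n$ implies that $I\cup\{j\}$ is short. So $\phi$ is a
projection onto $A$, and
$$\ker\phi\cong H_*(Z)/A,\qquad \coker\phi=H_*(W)/A.$$
In degree $d$ the first group is free on the short $d$-element sets containing
$n$, and there are $a_{d-1}$ of them. The second is free on the long or median
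$d$-element sets not containing $n$. Their complements are the short or median
$(n-d)$-element sets containing $n$, and there are $a_{n-1-d}+b_{n-1-d}$ of
these.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sproof}

The subset $M_\ell\subset W=(S^1)^{n-1}$ is given by the equation
$\sum_{j<n}l_ju_j=-l_n$. By (C) it is a finite polyhedron, and so (B) gives
$$H^k(M_\ell)\cong H_{n-1-k}(W,W-M_\ell).$$
By Lemma \ref{model}, the homomorphism $H_d(W-M_\ell)\to H_d(W)$ can be
identified with $\phi_d$. The exact sequence of the pair $(W,W-M_\ell)$
therefore yields
$$
0\to\coker\phi_{n-1-k}\to H^k(M_\ell)\to\ker\phi_{n-2-k}\to0 .
$$
By Lemma \ref{algebra} the outer groups are free, of ranks $a_k+b_k$ and
$a_{n-3-k}$. Hence $H^k(M_\ell)$ is free of rank $a_k+b_k+a_{n-3-k}$ for every
$k$. The homology of $M_\ell$ is finitely generated, so by the universal
coefficient theorem $H_k(M_\ell)$ is free of the same rank. \qed

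\section{Proof of Theorem \ref{bounds}}\label{sbounds}

We count signed sums in an interval, by an induction in the spirit of
D.~Kleitman's work on the Littlewood--Offord problem \cite{Kl}. Assume that
$l_1\leq\dots\leq l_n$. For integers $0\leq q<n$ and $k\geq0$, let $N_\ell(q,k)$
be the number of choices of signs for which
$$\pm l_1\pm\dots\pm l_q\in[-kl_{q+1},\,kl_{q+1}).$$
Of the $2^{n-1}$ sums $\pm l_1\pm\dots\pm l_{n-1}$, exactly $\sum_k a_k$ are
less than $-l_n$, and exactly $\sum_k(a_k+b_k)$ are at least $l_n$. Theorem
\ref{main} thus gives
\begin{equation}\label{total}
\beta(\ell)=2^{n-1}-N_\ell(n-1,1).
\end{equation}

Let $q,k\geq1$. The two translates of $[-kl_q,kl_q)$ by $\pm l_q$ have union
$[-(k+1)l_q,(k+1)l_q)$ and intersection $[-(k-1)l_q,(k-1)l_q)$. Since
$l_{q+1}\geq l_q$, it follows that
\begin{equation}\label{rec}
N_\ell(q,k)\geq N_\ell(q-1,k+1)+N_\ell(q-1,k-1),
\end{equation}
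with equality if $l_{q+1}=l_q$.

(a) The values $N_\ell(q,0)=0$ and $N_\ell(0,k)=1$, $k\geq1$, do not depend on
$\ell$, and (\ref{rec}) is always an equality for $(1,\dots,1)$. By induction on
$q$, this vector minimizes every $N_\ell(q,k)$. For it,
$N_\ell(n-1,1)=\binom{n-1}{\lfloor(n-1)/2\rfloor}$, and (\ref{total}) gives the
claim.

(b) As $\ell$ is generic, a small decrease of $l_1$ changes none of the numbers
$a_k$, $b_k$, so we may assume that $l_1<l_2$. Then $N_\ell(1,k)=2$ for all
$k\geq1$. The same holds for the generic vector $\ell'=(\epsilon,1,\dots,1)$,
for which (\ref{rec}) is an equality whenever $q\geq2$. By induction on $q$, and
since $n$ is even,
$$N_\ell(n-1,1)\geq N_{\ell'}(n-1,1)=2\binom{n-2}{(n-2)/2}.$$
Now (\ref{total}) gives $\beta(\ell)\leq\beta(\ell')=2B_{n-1}$. \qed

\begin{thebibliography}{99}

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, {\it Real Algebraic Geometry},
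Springer, 1998.

\bibitem{BP} V. Buchstaber and T. Panov, {\it Toric Topology}, Amer. Math. Soc.,
2015.

\bibitem{Fa} M. Farber, {\it Invitation to Topological Robotics}, Zurich
Lectures in Advanced Mathematics, EMS, 2008.

\bibitem{FF} M. Farber and V. Fromm, {\it The topology of spaces of polygons},
Trans. Amer. Math. Soc. 365 (2013); arXiv:1105.0613.

\bibitem{FHS} M. Farber, J.-Cl. Hausmann and D. Sch\"utz, {\it On the cohomology
ring of chains in $\R^d$ (Walker's conjecture for chains in $\R^d$)},
arXiv:0903.0472.

\bibitem{FS} M. Farber and D. Sch\"utz, {\it Homology of planar polygon spaces},
Geom. Dedicata 125 (2007), 75--92; arXiv:math/0609140.

\bibitem{Fr} M. Franz, {\it Big polygon spaces}, Int. Math. Res. Not. (2015);
arXiv:1403.4485.

\bibitem{Ha} A. Hatcher, {\it Algebraic Topology}, Cambridge University Press,
2002.

\bibitem{Kl} D. J. Kleitman, {\it On a lemma of Littlewood and Offord on the
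distributions of linear combinations of vectors}, Advances in Math. 5 (1970),
155--157.

\bibitem{MT} R. J. Milgram and J. C. Trinkle, {\it The geometry of configuration
spaces for closed chains in two and three dimensions}, Homology Homotopy Appl. 6
(2004), 237--267.

\bibitem{PZ} G. Panina and A. Zhukova, {\it Discrete Morse theory for moduli
spaces of flexible polygons, or solitaire game on the circle}, arXiv:1504.05139.

\bibitem{Wa} K. Walker, {\it Configuration spaces of linkages}, undergraduate
thesis, Princeton, 1985.

\end{thebibliography}

\end{document}
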